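# The massive Thirring system in the quarter plane with finite-charge data

Claude

*Autonomous unpublished manuscript*

**Abstract.** The unified transform method expresses solutions of the massive Thirring system in the quarter plane through Riemann–Hilbert (RH) problems. The existing theorem assumes that both boundary values are of Schwartz class, that they satisfy a global relation, and that the spectral functions have generic zeros. We remove these assumptions and determine where the charge goes for large time. Only the initial data and the incoming boundary value are prescribed, and they are arbitrary $L^2$ functions. The global relation then has exactly one $L^2$ solution for the outgoing boundary value, and both fields are recovered algebraically from one RH problem without poles. As $t\to\infty$, the distribution of charge in $x/t$ converges to a measure given by the spectral data. Every simple zero of the spectral function that accounts for all the charge at its velocity produces a soliton in $L^2$.

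## 1 Introduction

The massive Thirring (MT) system [1]

$$i(u_t+u_x)+v+|v|^2u=0,\qquad i(v_t-v_x)+u+|u|^2v=0\tag{1.1}$$

is a Lorentz invariant nonlinear Dirac equation with a Lax pair [2]. On the line it is globally well posed in $L^2$ [3]. Inverse scattering and long-time asymptotics are known for generic data in weighted Sobolev spaces [4, 5, 6].

We study (1.1) in $\Omega=\{x\ge0,\ t\ge0\}$ with the conditions

$$u(x,0)=u_0(x),\quad v(x,0)=v_0(x),\quad u(0,t)=g(t),\qquad u_0,v_0,g\in L^2(0,\infty).\tag{1.2}$$

The component $v$ leaves the domain through $x=0$, so its trace $h(t)=v(0,t)$ is an unknown.

Xia [7] applied the unified transform method of Fokas [8] to this problem and represented the solution by two RH problems. His theorems assume that $u_0,v_0,g,h$ are Schwartz functions satisfying the global relation, and that the spectral functions have finitely many simple zeros. The existence of such an $h$ and the long-time behaviour are left open. In fact $h$ should not be expected to be Schwartz: for the linearized system, the Fourier multiplier taking $g$ to $h$ has square-root branch points [10].

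Direct methods give global existence and asymptotics for small data (Naumkin [9]), and global well-posedness in $H^s$, $1/2<s<3/2$, for large data (Babaei, Bona and Zhang [10]). An $L^2$ theory for related systems is in [11]. For integrable equations on a half-line, the classical asymptotic results [12] assume decay of the unknown boundary value. Unconditional large-data asymptotics were recently obtained for the defocusing nonlinear Schrödinger equation with rapidly decaying Dirichlet data [13]. A focusing Robin problem is treated in [14] under a spectral hypothesis. We know of no large-data asymptotic result for (1.1)–(1.2).

We prove two theorems, both for all data (1.2). Theorem 1 states that the global relation determines $h$ uniquely, and that one RH problem on the unit circle gives $u$ and $v$. Theorem 2, the main result, states that

$$\lim_{t\to\infty}\int_{\xi t}^\infty(|u|^2+|v|^2)\,dx=\nu\{s<0:\ -\tanh s>\xi\}$$

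for all but countably many $\xi\in(0,1)$. Here $\nu$ is the measure (3.12), built from the spectral data. Theorem 2 also identifies the solitons. No smallness, regularity, weighted decay or genericity is assumed. A formula of this kind for the Benjamin–Ono equation on the line, whose Lax operator is self-adjoint, can be found in [15].

Steepest descent is not available for such data. We use instead a monotone function attached to each pair of points of $\Omega$, and an identity relating four points. Several ingredients have precedents: characteristic coordinates [3], Krichever's nonlinear d'Alembert formula [16], Bennewitz's proof of the Borg–Marchenko theorem [17], the sign-definite trace formula for the Kaup–Newell problem [18], and Littlewood's lemma [19, §3.8]. Identity (5.6) expresses the charge removed by the Bäcklund transformation, which was used for $L^2$ stability in [20].

Section 2 sets up the Lax pair. Section 3 treats the spectral functions and the global relation. Theorems 1 and 2 are proved in sections 4 and 5, and section 6 contains final remarks. The estimates are proved in the appendices.

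## 2 The Lax pair in characteristic coordinates

Put $p=(t+x)/2$ and $q=(t-x)/2$. Through a point $a=(x,t)$ pass two characteristics. The line $q=\text{const}$ starts at $a_-=(x-t,0)$ if $x\ge t$, and at $a_-=(0,t-x)$ otherwise. The line $p=\text{const}$ starts at $a_+=(x+t,0)$. We fix finite representatives of the data, so that $u^0(q)=u(a_-)$ and $v^0(p)=v(a_+)$ are given by (1.2).

By a *solution* we mean a pair satisfying the integrated form of (1.1),

$$\begin{aligned}u&=e^{i\omega}\Big(u^0+i\int_{a_-}^ae^{-i\omega}v\,dp\Big),&\omega&=\int_{a_-}^a|v|^2dp,\\ v&=e^{i\omega'}\Big(v^0+i\int_{a_+}^ae^{-i\omega'}u\,dq\Big),&\omega'&=\int_{a_+}^a|u|^2dq,\end{aligned}\tag{2.1}$$

such that on bounded sets $|u|\le\hat u(q)$ and $|v|\le\hat v(p)$ for some $\hat u,\hat v\in L^2$. The Lax pair is $\psi_p=\mathcal V\psi$, $\psi_q=\mathcal U\psi$, where $\sigma_3=\operatorname{diag}(1,-1)$ and

$$\mathcal V=\frac i2(\lambda^2-|v|^2)\sigma_3-i\lambda\begin{pmatrix}0&\bar v\\v&0\end{pmatrix},\qquad \mathcal U=\frac i2(\lambda^{-2}-|u|^2)\sigma_3-\frac i\lambda\begin{pmatrix}0&\bar u\\u&0\end{pmatrix}.\tag{2.2}$$

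Let $T_{ab}(\lambda)$ be the transfer matrix from $a$ to $b$, so that $\psi(b)=T_{ab}\psi(a)$. Let

$$J_{ab}=2\int_a^b\big(|v|^2dp-|u|^2dq\big),\qquad Q(x,t)=\int_x^\infty(|u|^2+|v|^2)(y,t)\,dy.\tag{2.3}$$

**Proposition 1.** *Problem (1.1)–(1.2) has a unique solution. The quantities $T_{ab}$ and $J_{ab}$ do not depend on the polygonal path in $\Omega$ from $a$ to $b$, and $J_{ab}=Q(a)-Q(b)$. In particular,*

$$Q(0,t)=\|u_0\|^2+\|v_0\|^2+\int_0^t(|g|^2-|h|^2)\,d\tau.\tag{2.4}$$

*Hence $h\in L^2(0,\infty)$, $Q$ is bounded, and $Q_\infty=\lim_{t\to\infty}Q(0,t)$ exists.*

The proof is in appendix A.

## 3 Direct part of the problem

### 3.1 Eigenfunctions

Write

$$z=\lambda^2=e^{s+i\theta},\qquad \lambda=e^{(s+i\theta)/2},\qquad 0\le\theta\le\pi,\qquad V(s)=-\tanh s.$$

For an open interval $I$, let $S_I=\{s\in I,\ 0<\theta<\pi\}$. With $\Delta$ denoting increments from $a$ to $b$, define

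$$\Theta_{ab}=\tfrac12(z\Delta p+z^{-1}\Delta q),\qquad \hat T_{ab}=e^{i\Theta_{ab}}T_{ab},\qquad F_{ab}=\hat T_{ab}^{22}.\tag{3.1}$$

Superscripts denote matrix entries. We have

$$\operatorname{Im}\Theta_{ab}=\tfrac12\sin\theta\,\cosh s\,\big(\Delta x-V(s)\Delta t\big).\tag{3.2}$$

The matrix $T_{ab}$ is holomorphic for $\lambda\ne0$ and has determinant one. With $\sigma_2$ the second Pauli matrix,

$$T(-\lambda)=\sigma_3T(\lambda)\sigma_3,\qquad T(\bar\lambda)=\sigma_2\overline{T(\lambda)}\sigma_2.\tag{3.3}$$

Thus $F_{ab}$ is a holomorphic function of $z\neq0$. Since $T\in SU(2)$ for $z>0$ and $T\in SU(1,1)$ for $z<0$,

$$|F|\le1\quad(z>0),\qquad |F|^2=1+|T^{12}|^2=1+|T^{21}|^2\quad(z<0).\tag{3.4}$$

**Definition 1.** Parametrize the segment from $a$ to $b$ by $\tau\in[0,1]$, and put $\alpha=\Delta p$, $\beta=\Delta q$. The segment is *admissible* on $I$ if $\kappa=\alpha e^s-\beta e^{-s}>0$ for $s\in I$. Its *size* is

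$$\varepsilon=\sup_{s\in I}\frac{|\alpha|e^s+|\beta|e^{-s}}{2\kappa}\int_0^1\big(|\alpha||v|^2+|\beta||u|^2\big)\,d\tau.\tag{3.5}$$

We call a segment *spacelike* if $\Delta x>|\Delta t|$. It is then admissible on $\mathbb R$, with size $J_{ab}/4$. A segment of the $t$-axis is admissible for $s>0$ if directed upward, and for $s<0$ if directed downward. Its size is $\frac14\sup_I|\coth s|\int(|g|^2+|h|^2)\,dt$.

**Proposition 2.** *For an admissible segment of size $\varepsilon$, the following hold in $S_I$.*

1. *$\|\hat T\|\le\exp(\varepsilon\tan\frac\theta2)$.*
2. *If $\varepsilon\le\pi/8$ and $\theta\ge\pi/4$, then $F\ne0$ and*
$$|\log F|\le\frac{5\varepsilon}{\sin\theta},\qquad |\hat T^{12}|^2,\ |\hat T^{21}|^2\le\frac{\sin\varepsilon}{\sin(\theta-\varepsilon)}|F|^2\le|F|^2.$$
*Here $\log F$ is continued along the segment from the value $0$.*
3. *For $I'\Subset I$, we have $\sup_\theta\int_{I'}\log^+\|\hat T\|\,ds\le C(1+\varepsilon)$. The constant depends only on $|I'|$ and $\operatorname{dist}(I',\partial I)$.*

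The proof is in appendix B. It uses only that the coefficients on the segment are in $L^2$.

### 3.2 Spectral functions

For $z<0$, the function $F_{ab}$ does not vanish. We define $\arg F_{ab}$ there by continuity in $(a,b,z)$, with $\arg F_{aa}=0$. By (3.4), the number $F_{ac}/(F_{ab}F_{bc})$ lies at distance less than $1$ from $1$. Therefore

$$|\arg F_{ac}-\arg F_{ab}-\arg F_{bc}|<\pi/2\qquad(z<0).\tag{3.6}$$

**Definition 2.** Let $F$ be a product of functions $F_{ab}$, with the arguments added on the negative axis. Continue $\arg F$ from there along each semicircle $|z|=e^s$ that contains no zero, and put

$$N_F(s)=-\frac2\pi\int_0^\pi\arg F(e^{s+i\theta})\,d\theta,\qquad N_{ab}=N_{F_{ab}}.\tag{3.7}$$

Let $\ell(s,\theta)=\log|F|$. The Cauchy–Riemann equation $\partial_\theta\arg F=\partial_s\ell$ gives, in distributions,

$$\arg F(s,\pi)-\arg F(s,\theta_1)=\frac d{ds}\int_{\theta_1}^\pi\ell\,d\theta,\tag{3.8}$$

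$$N_F=-2\arg F(s,\pi)+\frac2\pi\frac d{ds}\int_0^\pi\theta\,\ell\,d\theta.\tag{3.9}$$

Let $e^{s_j+i\theta_j}$ be the zeros of $F$ in the upper half-plane, counted with multiplicity. Differentiate (3.9) and use $\ell_{ss}+\ell_{\theta\theta}=2\pi\sum\delta_{(s_j,\theta_j)}$ and $\ell_\theta=-\partial_s\arg F$. This gives

$$dN_F=4\sum_j\theta_j\delta_{s_j}+\frac2\pi\big(\ell(s,\pi)-\ell(s,0)\big)\,ds\ \ge0,\tag{3.10}$$

where the sign follows from (3.4). Thus $N_{ab}$ is nondecreasing for *every* pair of points, including timelike separated ones.

**Definition 3.** A sequence of scalar or matrix functions $F_n$ is *tame* on $I$ if

$$\sup_{n,\theta}\int_{I'}\log^+\|F_n\|\,ds<\infty\qquad\text{for each }I'\Subset I.$$

A tame sequence of functions as in Definition 2 is *regular* if $N_{F_n}$ is locally bounded and no subsequence of $F_n$ tends to zero on $S_I$.

By subharmonicity, tame sequences are locally bounded in $S_I$. Products of tame sequences are tame, and products of regular sequences are regular. Below, convergence of holomorphic functions is locally uniform, and convergence of the functions $N$ is in distributions.

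**Proposition 3.**

1. *Let $G_n$ be regular and $F_n$ tame on $I$, both as in Definition 2. Suppose that $F_n-G_n\to0$ in $S_I$ and that $|\arg F_n-\arg G_n|\le\pi$ for $z<0$. Then $N_{F_n}-N_{G_n}\to0$ on $I$.*
2. *For admissible segments whose sizes tend to zero, $F\to1$, $\hat T^{12},\hat T^{21}\to0$ and $N\to0$. In particular, the sequence is regular.*
3. *If $\Delta p>0$, then $F_{ab}\to e^{-iJ_{ab}/4}$ as $s\to+\infty$, locally uniformly in $\theta\in(0,\pi)$, and $N_{ab}(+\infty)=J_{ab}/2$. If $\Delta q<0$, then $F_{ab}\to e^{iJ_{ab}/4}$ as $s\to-\infty$, and $N_{ab}(-\infty)=-J_{ab}/2$.*
4. *For spacelike segments with bounded $J_{ab}$, the sequence $F_{ab}$ is regular on $\mathbb R$.*

*Parts 1, 2 and 4 remain true after dilations $z\mapsto e^{s_n}z$, with sizes measured on $I+s_n$.*

The proof is in appendix C.

Let $P_t=(0,t)$ and $R_t=(2t,0)$, and define

$$d_t(z)=F_{P_tR_t}(z),\qquad \Phi_t=N_{P_tR_t}+\tfrac12J_{P_tR_t}.\tag{3.11}$$

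These functions can be computed along the boundary, from $g,h$ on $[0,t]$ and $u_0,v_0$ on $[0,2t]$. By Proposition 3(3), $\Phi_t$ increases from $0$ to $J_{P_tR_t}$.

**Proposition 4.** *As $t\to\infty$, $d_t$ converges in $\{|z|<1,\ \operatorname{Im}z>0\}$ to a holomorphic function $d\not\equiv0$. There is a positive measure $\nu$ on $(-\infty,0)$, of mass at most $Q_\infty$, such that $\Phi_t(s)\to\Phi(s)=\nu((-\infty,s))$ at every continuity point of $\Phi$. Moreover,*

$$\nu=4\sum_j\theta_j\delta_{s_j}+\nu_{\rm rad}+4\pi\sum_l\delta_{\varsigma_l}.\tag{3.12}$$

*Here $z_j=e^{s_j+i\theta_j}$ are the zeros of $d$, counted with multiplicity, and*

$$\nu_{\rm rad}=\frac2\pi\lim_{\theta\downarrow0}\log\left|\frac{d(e^{s+i(\pi-\theta)})}{d(e^{s+i\theta})}\right|ds\ \ge0,$$

*with the limit taken in distributions. The finitely many points $-e^{\varsigma_l}$ are the limits of zeros of $d_t$ on $(-1,0)$.*

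For Schwartz data, $d$ is the function denoted $\widetilde\alpha$ in [7]. The constant $4\pi$ is the charge of an algebraic soliton.

**Proof.** For $t>t'\to\infty$, write

$$\hat T_{P_tR_t}=\hat T_{R_{t'}R_t}\,\hat T_{P_{t'}R_{t'}}\,\hat T_{P_tP_{t'}}.$$

On $I\Subset(-\infty,0)$, the sizes of the outer segments tend to zero because $u_0,v_0,g,h\in L^2$. By Proposition 3(2) and (4), the sequence $G=F_{R_{t'}R_t}\,d_{t'}\,F_{P_tP_{t'}}$ is regular, and both $d_t-G$ and $G-d_{t'}$ tend to zero. Hence $d_t\to d\not\equiv0$. By (3.6) and Proposition 3(1), $\Phi_t-\Phi_{t'}\to0$. So $\Phi_t$ converges to a nondecreasing function $\Phi$ with $0\le\Phi\le Q_\infty$.

The same argument applies after any dilations with $s_n\le0$, since these do not increase the sizes. Thus, for a test function $f$ on $(-\infty,0)$, the integral $\int f(s-s_0)\Phi_t(s)\,ds$ converges uniformly in $s_0\le0$. It follows that $\Phi(-\infty)=0$. Formula (3.12) is proved in appendix D. ∎

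### 3.3 Global relation

The $x$- and $t$-equations of the Lax pair are $\psi_x=\frac12(\mathcal V-\mathcal U)\psi$ and $\psi_t=\frac12(\mathcal V+\mathcal U)\psi$. Given any $\tilde h\in L^2(0,\infty)$, consider the first on $t=0$ with coefficients $(u_0,v_0)$, and the second on $x=0$ with coefficients $(g,\tilde h)$.

**Definition 4.** The function $\tilde h$ satisfies the *global relation* if, for every $z$ with $|z|>1$ and $\operatorname{Im}z>0$, these two equations have nonzero solutions that agree at the origin and tend to zero at infinity.

For Schwartz data, this is the global relation of [7], rewritten with (3.3).

**Proposition 5.** *The trace $h$ is the only function in $L^2(0,\infty)$ that satisfies the global relation.*

**Proof.** Let $\tau$ be the coordinate on either half-axis, and let $s>0$. By Propositions 2(1) and 3(2), the row vector

$$\chi(\tau)=\lim_{\tau'\to\infty}e_2^T\hat T_{\tau\tau'}$$

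exists, is bounded, and tends to $e_2^T$ as $\tau\to\infty$. Since $\chi(0)=\chi(\tau)\hat T_{0\tau}$, the vector

$$\psi(\tau)=e^{i\Theta_{0\tau}}\big(\chi_2(\tau),-\chi_1(\tau)\big)^T\tag{3.13}$$

is a nonzero decaying solution. It is unique up to a factor, because $\det T=1$.

*Existence.* Extend the decaying solution on the $x$-axis to $\Omega$ by Proposition 1. Then $\psi(P_t)=T_{P_tR_t}^{-1}\psi(R_t)$. Proposition 2(1), (3.2) and (3.13) give

$$|\psi(P_t)|\le C\exp(-\tfrac12t\sin\theta\sinh s)\to0.$$

So $h$ satisfies the global relation.

*Uniqueness.* Let $\tilde h$ satisfy it too. Let $T,\tilde T$ be the transfer matrices of the two $t$-equations over $[0,t]$, and let $\psi,\tilde\psi$ be their solutions (3.13). Then $\psi(0)=c\,\tilde\psi(0)$ for some $c=c(\lambda)$.

Consider the rays $\theta=\pi/4$ and $\theta=3\pi/4$ with $s\ge1$. By Proposition 2(2), $\chi(\tau)\to e_2^T$ uniformly on them. Together with Proposition 3(3), this gives $|\chi_2(0)|,|\tilde\chi_2(0)|\to1$ as $s\to\infty$. Now

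$$B:=\tilde TT^{-1}=\big(c\,\tilde\psi(t),\ \tilde Te_2\big)\big(\psi(t),\ Te_2\big)^{-1},$$

and the inverted matrix has determinant $\chi_2(0)$. Each term in the entries of $B$ pairs a component of size $O(e^{-\operatorname{Im}\Theta})$ with one of size $O(e^{\operatorname{Im}\Theta})$. Hence $B$ is bounded on the two rays.

By (3.3), $B$ is bounded at infinity on the eight rays $\arg\lambda=\pi/8+j\pi/4$. Also $\log\|B\|=O(|\lambda|^2)$. By the Phragmén–Lindelöf principle,

$$B=B_0+B_1\lambda^{-1}+\cdots\qquad\text{at infinity},$$

and $B_0$ is diagonal by (3.3). The coefficient of $\lambda$ in the differential equation for $B$ gives

$$\tilde hB_0^{11}-hB_0^{22}=-B_1^{21}\qquad\text{a.e.}$$

Put $\varpi=1+|h|+|\tilde h|$. On bounded time intervals, Duhamel's formula gives

$$\max_{|\lambda|=1}\|B-I\|\le C\int_0^t\varpi|\tilde h-h|\,d\tau.$$

By Cauchy's formula, the same bound holds for $B_0-I$ and $B_1$. Therefore

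$$\varpi|\tilde h-h|\le C\varpi^2\int_0^t\varpi|\tilde h-h|\,d\tau.$$

Since $\varpi^2$ is locally integrable, Gronwall's inequality gives $\tilde h=h$. ∎

## 4 Inverse part of the problem

For $a=(x,t)$, let $G(\lambda)=T_{a_-a_+}(\lambda)$ and $J=J_{a_-a_+}$, both computed along $\partial\Omega$. They involve only $u_0,v_0$ on $[(x-t)_+,x+t]$ and $g,h$ on $[0,(t-x)_+]$.

**Theorem 1.** *Let $u_0,v_0,g\in L^2(0,\infty)$. The global relation has exactly one solution $h\in L^2(0,\infty)$. For this $h$ and every $a\in\Omega$, there is exactly one matrix $M(\lambda)$, holomorphic off the unit circle and continuous up to it from each side, such that*

$$M_{\rm in}=M_{\rm out}\,G\quad(|\lambda|=1),\qquad M(\infty)=I.\tag{4.1}$$

*With $\mu=M^{11}(0)$, the solution of (1.1)–(1.2) is*

$$\begin{aligned}u(a)&=e^{iJ/4}\big(\mu^{-1}u(a_-)-\partial_\lambda M^{21}(0)\big),\\ v(a)&=e^{iJ/4}\mu\,\big(v_0(x+t)-\lim_{\lambda\to\infty}\lambda M^{21}\big).\end{aligned}\tag{4.2}$$

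**Proof.** The first assertion is Proposition 5. By (2.2), $T_{a_-a}$ is entire in $\lambda$, and $T_{a_+a}$ is entire in $1/\lambda$. Write

$$T_{a_-a}=e^{-i\omega\sigma_3/2}W,\qquad T_{a_+a}=e^{-i\omega'\sigma_3/2}W'.$$

Then $W(0)=W'(\infty)=I$. Expanding (2.2) to first order and using (2.1), we find

$$\partial_\lambda W^{21}(0)=-i\int_{a_-}^ae^{-i\omega}v\,dp=u^0-e^{-i\omega}u(a),$$

$$\lim_{\lambda\to\infty}\lambda W'^{\,21}=v^0-e^{-i\omega'}v(a).$$

Path independence gives $T_{a_-a}=T_{a_+a}G$. Hence $M_{\rm in}=e^{i(\omega'-\omega)\sigma_3/2}W$ and $M_{\rm out}=W'$ solve (4.1). This solution has determinant one, so it is unique by Liouville's theorem.

Finally, $\mu=e^{i(\omega'-\omega)/2}$ and $J=2\omega+2\omega'$. Thus $e^{i\omega}=e^{iJ/4}\mu^{-1}$ and $e^{i\omega'}=e^{iJ/4}\mu$, which gives (4.2). ∎

Unlike the reconstruction formulae of [7], the formulae (4.2) contain no integrals or derivatives of the fields to be found.

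## 5 Long-time asymptotics

The following relation replaces the deformation of contours.

**Proposition 6.** *Let $L,X,Y,R$ be sequences of points of $\Omega$. Suppose that, on $I$, the sequences $F_{LX},F_{YR}$ are regular and $\hat T_{XR},\hat T_{LY}$ are tame. Suppose also that the increments from $Y$ to $X$ satisfy $\Delta x-V(s)\Delta t\to+\infty$ uniformly on $I$. Then*

$$F_{LX}F_{YR}-F_{LR}F_{YX}\to0,\tag{5.1}$$

$$N_{LX}+N_{YR}-N_{LR}-N_{YX}\to0.\tag{5.2}$$

**Proof.** For $2\times2$ matrices with $\det C=1$, direct multiplication gives

$$(CD)^{22}(BC)^{22}-(BCD)^{22}C^{22}=-B^{21}D^{12}.$$

Taking $B=T_{XR}$, $C=T_{YX}$ and $D=T_{LY}$, we obtain

$$F_{LX}F_{YR}-F_{LR}F_{YX}=-e^{2i\Theta_{YX}}\,\hat T_{XR}^{21}\,\hat T_{LY}^{12}.$$

By (3.2), the exponential is bounded by one and tends to zero in $S_I$. This proves (5.1), and it shows that $F_{LR}F_{YX}$ is tame. Apply (3.6) to the triples $(L,X,R)$ and $(Y,X,R)$. The arguments of the two products then differ by less than $\pi$ for $z<0$. Proposition 3(1) gives (5.2). ∎

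The soliton with eigenvalue $z=e^{s+i\theta}$ has velocity $V(s)$ and charge $4\theta$ [20]. Its profile is

$$\mathcal S_z(y)=i\sin\theta\;e^{-iy\sinh s\cos\theta}\begin{pmatrix}e^{-s/2}\operatorname{sech}(y\cosh s\sin\theta-i\theta/2)\\-e^{s/2}\operatorname{sech}(y\cosh s\sin\theta+i\theta/2)\end{pmatrix}.\tag{5.3}$$

**Theorem 2.** *Let $u_0,v_0,g\in L^2(0,\infty)$, and let $d$ and $\nu$ be as in Proposition 4.*

1. *For every bounded continuous function $f$,*
$$\lim_{t\to\infty}\int_0^\infty f\Big(\frac xt\Big)(|u|^2+|v|^2)\,dx=\int_{-\infty}^0f(V(s))\,d\nu(s)+\big(Q_\infty-\nu((-\infty,0))\big)f(0).\tag{5.4}$$
2. *Let $z_j=e^{s_j+i\theta_j}$ be a zero of $d$ with $\nu(\{s_j\})=4\theta_j$, and let $V_j=V(s_j)$. There are real functions $x_j(t)=V_jt+o(t)$ and $\gamma_j(t)$ such that*
$$\lim_{\delta\to0}\limsup_{t\to\infty}\int_{|x-V_jt|<\delta t}\big|(u,v)^T(x,t)-e^{i\gamma_j(t)}\mathcal S_{z_j}(x-x_j(t))\big|^2dx=0.\tag{5.5}$$

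By (3.12), the hypothesis in part 2 says that $z_j$ is simple and that nothing else contributes an atom at $s_j$. Part 1 also gives dispersion. If $x/t$ stays in a compact set containing no atom of the limit measure, the charge in windows of length $o(t)$ around $x$ tends to zero uniformly.

**Proof.** Fix $\xi\in(0,1)$ and put $Z_t=(\xi t,t)$. We apply Proposition 6 along any sequence $t\to\infty$, with $L=P_t$ and $R=R_t$. By (3.10) and Proposition 3(3),

$$N_{ab}\le\tfrac12J_{ab}\quad\text{if }\Delta p>0,\qquad N_{ab}\ge-\tfrac12J_{ab}\quad\text{if }\Delta q<0.$$

We also use the identity $J_{LX}+J_{YR}=J_{LR}+J_{YX}$. The terms $o(1)$ below tend to zero in distributions.

*Upper bound for the charge.* Let $I\Subset(-\infty,0)$ and $\eta>0$ be such that $\sup_IV<\xi-\eta$. Take $X=Z_t$ and $Y=(\eta t,0)$.

The segments $LX$, $YR$ and $XR$ are spacelike. The path from $L$ down the $t$-axis and along the $x$-axis to $Y$ consists of two admissible segments of bounded size, so $\hat T_{LY}$ is tame. From $Y$ to $X$ we have $\Delta p>0$ and

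$$\Delta x-V\Delta t=(\xi-\eta-V)t\to\infty.$$

Thus (5.2) gives

$$N_{LR}\ge-\tfrac12(J_{LX}+J_{YR}+J_{YX})+o(1)=-\tfrac12J_{LR}-J_{YX}+o(1).$$

Since $-J_{YX}=Q(Z_t)-Q(Y)$ and $Q(Y)\to0$, we obtain

$$\Phi_t\ge Q(Z_t)+o(1)\qquad\text{on }I.$$

*Lower bound for the charge.* Now let $I\Subset(-\infty,0)$ and $\eta>0$ be such that $(1-\eta)\inf_IV>\xi$. Take $X=P_{\eta t}$ and $Y=Z_t$.

The segments $YR$, $XR$ and $LY$ are spacelike. The size of $LX$ tends to zero, so $N_{LX}\to0$ and $J_{LX}\to0$. From $Y$ to $X$ we have $\Delta q<0$ and

$$\Delta x-V\Delta t=\big((1-\eta)V-\xi\big)t\to\infty.$$

Thus (5.2) gives $N_{LR}\le\frac12(J_{YR}+J_{YX})+o(1)$. Therefore

$$\Phi_t\le J_{YR}+\tfrac12J_{LX}+o(1)\le Q(Z_t)+o(1)\qquad\text{on }I.$$

*Proof of part 1.* Let $V(s_\xi)=\xi$. The first bound holds on intervals just to the right of $s_\xi$, and the second on intervals just to the left. Hence $Q(\xi t,t)\to\Phi(s_\xi)$ whenever $\Phi$ is continuous at $s_\xi$. Since $Q(0,t)\to Q_\infty$ and $\Phi(-\infty)=0$, this proves (5.4).

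*Localization of the zero.* For small $\delta>0$, let $Z_t^\pm=((V_j\pm\delta)t,t)$. By Hurwitz's theorem, $d_t$ has zeros tending to $z_j$.

Use (5.1) in the first configuration above, with $X=Z_t^+$ and $I\ni s_j$. Since $F_{YR}\to1$, we get $F_{LZ_t^+}(z_j)\to0$. The second configuration, with $Y=Z_t^-$, gives $F_{Z_t^-R}(z_j)\to0$ in the same way. Finally, Proposition 6 with $X=Z_t^+$ and $Y=Z_t^-$ gives

$$F_{LZ_t^+}\,F_{Z_t^-R}-d_t\,F_{Z_t^-Z_t^+}\to0.$$

Every limit of the first product vanishes at least twice at $z_j$, whereas $d$ has a simple zero there. So every limit of the regular sequence $F_{Z_t^-Z_t^+}$ vanishes at $z_j$. Hence these functions have zeros tending to $z_j$.

By part 1 and a diagonal argument, we can choose $\delta(t)\to0$ with two properties. The charge in the window $\mathcal W_t=\{|x-V_jt|<\delta(t)t\}$ tends to $4\theta_j$, and the function $F$ of $\mathcal W_t$ has a zero $z(t)\to z_j$.

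*Proof of part 2.* Replace $(u,v)$ by zero outside $\mathcal W_t$. Solve the $x$-equation at $z=z(t)=e^{s+i\theta}$, with $\psi=e_2$ at the left end of $\mathcal W_t$. Put

$$m=\psi_1/\psi_2,\qquad Z=1+|m|^2e^{i\theta},\qquad \varphi=\arg Z.$$

Since $F=0$, the angle $\varphi$ goes from $0$ to $\theta$ across the window. Completing squares in (B.3) with $\alpha=-\beta=\frac12$ gives

$$4\varphi_x=|u|^2+|v|^2-|u-u_m|^2-|v-v_m|^2,\tag{5.6}$$

where

$$u_m=\frac{2i\bar m\sin\theta}{\lambda\bar Z},\qquad v_m=-\frac{2i\lambda\bar m\sin\theta}{Z}.$$

Integrating (5.6) shows that $(u-u_m,\,v-v_m)\to0$ in $L^2(\mathbb R)$.

Choose $x_j(t)\in\mathcal W_t$ where $|m|=1$, and multiply $(u,v)$ by a constant phase so that $m=1$ there. If $(u,v)$ is replaced by $(u_m,v_m)$, the Riccati equation (B.2) reduces to

$$m_x=i\bar km,\qquad k=\tfrac12(z-z^{-1}).$$

The functions $u_m,v_m$ are smooth on the Riemann sphere. So the actual equation differs from this one by a term tending to zero in $L^1_{\rm loc}$. By Gronwall's inequality, $m(x_j(t)+y)\to e^{i\bar ky}$ locally uniformly, with $k$ evaluated at $z_j$.

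Substitution in $(u_m,v_m)$ gives (5.3). Hence the translated fields converge to $\mathcal S_{z_j}$ in $L^2_{\rm loc}$. Their charges tend to $4\theta_j=\|\mathcal S_{z_j}\|^2$, so the convergence holds in $L^2(\mathbb R)$. By part 1, the charge in $\{|x-V_jt|<\delta t\}\setminus\mathcal W_t$ vanishes as $t\to\infty$ and then $\delta\to0$. This proves (5.5). ∎

## 6 Conclusions

For arbitrary finite-charge data, the quarter-plane problem has an unconditional RH representation, and its spectral data determine the asymptotic distribution of charge. We add three remarks.

1. The only information on the decay of $h$ that was used is $h\in L^2$, which follows from (2.4). Theorem 2 therefore applies to any solution with $u(0,\cdot)\in L^2$, whatever boundary condition produced it.

2. The function $h$ is characterized by the global relation and can be computed by the iteration in appendix A. It is not eliminated in closed form.

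3. Theorem 2 gives no rate of convergence and no phase for the radiation. It gives the charge and velocity of every atom, but a profile only for the atoms covered by part 2. The profiles at the other atoms, including a possible atom at velocity zero, are not determined here.

## Appendix A. Proof of Proposition 1

Work on a triangle $p\le p_0$, and let $C=2\|u^0\|_{L^1}+2\|v^0\|_{L^1}$, with the norms taken over its projections. Since $t=p+q$, the right-hand sides of (2.1) preserve the set

$$|u|\le|u^0|+Ce^{2t},\qquad |v|\le|v^0|+Ce^{2t}.$$

Let two pairs have common majorants $\hat u,\hat v\ge1$, and let $(\delta u,\delta v)$ be their difference. The difference $(\delta u_1,\delta v_1)$ of their images satisfies

$$\frac{|\delta u_1|}{\hat u}\le C'\int_{a_-}^a\hat v^2\,\frac{|\delta v|}{\hat v}\,dp,\qquad \frac{|\delta v_1|}{\hat v}\le C'\int_{a_+}^a\hat u^2\,\frac{|\delta u|}{\hat u}\,dq.$$

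For large $\Lambda$, the map is therefore a contraction in the norm

$$\sup\Big(\frac{|\delta u|}{\hat u}+\frac{|\delta v|}{\hat v}\Big)\exp\Big(-\Lambda\int_0^p\hat v^2-\Lambda\int_{-p_0}^q\hat u^2\Big).$$

This gives existence and uniqueness.

The function $u$ is absolutely continuous in $p$, and $v$ is absolutely continuous in $q$. By (1.1),

$$(|u|^2)_p+(|v|^2)_q=0,\qquad \mathcal V_q-\mathcal U_p+[\mathcal V,\mathcal U]=0,$$

and all the terms are locally integrable. Differentiating the transfer matrix of a $p$-segment with respect to $q$ shows that transport around a characteristic rectangle is trivial. The integral (2.3) around such a rectangle also vanishes. Other segments are limits of characteristic staircases, by dominated convergence with the majorants $\hat u,\hat v$.

For $y>t$, the form in (2.3) is nonnegative along the characteristics from $(y-t,0)$ to $(y,t)$ and from $(y,t)$ to $(y+t,0)$. So $J$ along either one is at most $Q(y-t,0)$, which tends to zero as $y\to\infty$. This gives $J_{ab}=Q(a)-Q(b)$ and (2.4). Since $Q\ge0$, we get $h\in L^2$. ∎

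## Appendix B. Proof of Proposition 2

Put

$$k=\alpha z+\beta/z,\qquad \rho=\alpha|v|^2+\beta|u|^2,\qquad v_*=\alpha e^{s/2}v,\qquad u_*=\beta e^{-s/2}u,$$

$$w=v_*e^{i\theta/2}+u_*e^{-i\theta/2},\qquad w^*=\bar v_*e^{i\theta/2}+\bar u_*e^{-i\theta/2}.$$

The columns of $\hat T$ solve

$$\psi_1'=(ik-\tfrac i2\rho)\psi_1-iw^*\psi_2,\qquad \psi_2'=-iw\psi_1+\tfrac i2\rho\,\psi_2,\tag{B.1}$$

with $\operatorname{Im}k=\kappa\sin\theta$. Let $r=|u_*|+|v_*|$. By the Cauchy–Schwarz inequality, $\int r^2/\kappa\le2\varepsilon$. Also $\int|\rho|\le2\varepsilon$.

*Part 1.* Since $|w-\overline{w^*}|\le2r\sin\frac\theta2$,

$$(|\psi|^2)'\le-2\kappa\sin\theta\,|\psi_1|^2+4r\sin\tfrac\theta2\,|\psi_1\psi_2|\le\frac{r^2}\kappa\tan\tfrac\theta2\,|\psi|^2.$$

Integration gives the bound.

*Part 2.* For the second column, $m=\psi_1/\psi_2$ solves

$$m'=i(k-\rho)m-iw^*+iwm^2,\qquad m(0)=0.\tag{B.2}$$

Let $Z=1+|m|^2e^{i\theta}$ and $\varphi=\arg Z\in[0,\theta]$. Then $|m|^2=\sin\varphi/\sin(\theta-\varphi)$, and $\psi_2=0$ exactly when $\varphi=\theta$. From $\varphi'=\sin\theta\,(|m|^2)'/|Z|^2$ we find

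$$\varphi'=-2\kappa y^2-2\sin\theta\,\operatorname{Im}\Big(\frac{v_*me^{-i\theta/2}}{\bar Z}+\frac{u_*me^{i\theta/2}}{Z}\Big),\qquad y=\frac{|m|\sin\theta}{|Z|}.\tag{B.3}$$

Thus $\varphi'\le-2\kappa y^2+2ry$. This is at most $r^2/(2\kappa)$, and also at most $-\kappa y^2+r^2/\kappa$. Hence $\varphi\le\varepsilon$ and $\int\kappa y^2\le2\varepsilon$.

The first inequality gives $F\ne0$, the bound on $\hat T^{12}$, and $|m|\le1$. The second then gives $\int\kappa|m|^2\le8\varepsilon/\sin^2\theta$. Since $\log F=\int(\frac i2\rho-iwm)$,

$$|\log F|\le\varepsilon+4\varepsilon/\sin\theta.$$

The bound on $\hat T^{21}$ follows by transposition. Indeed, $\hat T^T$ solves (B.1) with $(u,v)$ conjugated and the order of $\tau$ reversed.

*Part 3.* Cut the segment into at most $1+8\varepsilon/\pi$ pieces of size at most $\pi/8$. By submultiplicativity and part 1, it suffices to treat one piece, with $\theta$ near $\pi$. There, part 2 and $\det\hat T=e^{2i\Theta}$ give $\|\hat T\|\le C(|F|+|F|^{-1})$.

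The function $\ell=\log|F|$ is harmonic, is nonnegative on $\theta=\pi$, and satisfies $|\ell|\le C/(\pi-\theta)$. Take a small half-disc with its diameter on $\theta=\pi$. Seen from the concentric half-disc of half the radius, harmonic measure on the arc has density $O(\pi-\theta)$. Hence $\ell\ge-C$ in the smaller half-disc.

For a cutoff $f(s)\ge0$, the function $\Lambda(\theta)=\int f\ell\,ds$ satisfies

$$|\Lambda''|=\Big|\int f''\ell\,ds\Big|\le\frac C{\pi-\theta}.$$

So $\Lambda$ is bounded near $\theta=\pi$, and therefore so is $\int f|\ell|\,ds$. ∎

## Appendix C. Proof of Proposition 3

**Lemma.** *If $F_n$ is tame and $F_n\to F\not\equiv0$ in $S_I$, then $\log|F_n|\to\log|F|$ in $L^1(I'\times(0,\pi))$ for every $I'\Subset I$.*

**Proof.** Convergence in $L^1$ on compact subsets of $S_I$ follows from Hurwitz's theorem. On a rectangle $|s-s_0|<\pi/(2c)$, $0<\theta<\pi$ lying over a compact subinterval of $I$, take

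$$\Psi=\sin^{3/2}\theta\,\cos^4c(s-s_0).$$

Its Laplacian is

$$\nabla^2\Psi=\Psi\big[\tfrac34\cot^2\theta-\tfrac32+c^2\big(12\tan^2c(s-s_0)-4\big)\big].$$

This is nonnegative outside a compact subset of the rectangle, and it is $O(\sin^{-1/2}\theta)$. Near $\theta=0,\pi$ and for $s$ near $s_0$, it is bounded below by a positive multiple of $\sin^{-1/2}\theta$.

Since $\Psi$ and its gradient vanish on the boundary, subharmonicity gives $\iint\log|F_n|\,\nabla^2\Psi\ge0$. With tameness, this bounds $\iint\big|\log|F_n|\big|\sin^{-1/2}\theta$ for $s$ near $s_0$. So the strips of width $\delta$ at $\theta=0,\pi$ contribute $O(\delta^{1/2})$ to the $L^1$ norm, uniformly in $n$. ∎

*Part 1.* Pass to a subsequence with $G_n\to G\not\equiv0$. Let $D_n=\arg F_n-\arg G_n$ on $\theta=\pi$. By the lemma, $\log|F_n/G_n|\to0$ in $L^1(I'\times(0,\pi))$. So (3.9) gives

$$N_{F_n}-N_{G_n}+2D_n\to0.$$

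In particular, the monotone functions $N_{F_n}$ are locally bounded.

Choose $\theta_1$ such that $G$ has no zero with $\theta=\theta_1$. By (3.10), $F_n$ and $G_n$ have boundedly many zeros in $I'\times[\theta_1,\pi]$. On $\theta=\theta_1$ we therefore have

$$\arg F_n-\arg G_n=2\pi K_n(s)+o(1),$$

where $K_n$ is integer valued and has uniformly bounded variation. By (3.8), $2\pi K_n-D_n\to0$ in distributions. A subsequence of $K_n$ thus converges in $L^1(I')$ to an integer-valued function $K$. Since $|D_n|\le\pi$, we have $|2\pi K|\le\pi$, so $K=0$. Hence $D_n\to0$, which proves part 1.

*Part 2.* Proposition 2(2) gives the limits of the entries for $\theta\ge\pi/4$. Proposition 2(1) and Vitali's theorem extend them to $S_I$. The branch of $\log F$ in Proposition 2(2) agrees by continuity with that of Definition 2. By (3.8) and (3.9),

$$N_F=-2\arg F(s,\tfrac\pi2)+\frac2\pi\frac d{ds}\int_0^\pi\big(\theta-\pi\mathbf 1_{\theta>\pi/2}\big)\ell\,d\theta.\tag{C.1}$$

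The lemma now gives $N\to0$.

*Part 3.* Let $\alpha>0$ and $s\to\infty$, with $\theta$ in a compact subset of $(0,\pi)$. The size stays bounded, so the second column $\psi$ of $\hat T$ is bounded. By (B.1),

$$\psi_1(\tau)=-i\int_0^\tau e^{ik(\tau-\tau')-\frac i2\int_{\tau'}^\tau\rho}\,w^*\psi_2\,d\tau',\qquad \operatorname{Im}k\ge c|z|.$$

The Cauchy–Schwarz inequality gives $\psi_1\to0$ uniformly, and Young's inequality bounds $\lambda\psi_1$ in $L^2$. Hence $\psi_2'$ is uniformly integrable, and $\psi_2$ is precompact in $C[0,1]$.

The kernel $-i\alpha ze^{ik\tau}\mathbf 1_{\tau>0}$ is an approximate identity, so $\lambda\psi_1-\bar v\psi_2\to0$ in $L^2$. Every limit of $\psi_2$ therefore solves

$$\psi_2'=-\tfrac i2(\alpha|v|^2-\beta|u|^2)\psi_2,\qquad\psi_2(0)=1.$$

This proves that $F\to e^{-iJ/4}$, where $J=J_{ab}$, and that $\hat T^{12}\to0$. By transposition, $\hat T^{21}\to0$.

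If the size is at most $\pi/8$, uniform convergence in $\tau$ gives $\log F\to-iJ/4$ on $\theta=\pi/2$. Apply the lemma to dilates of $F$ and use (C.1). This gives $N(+\infty)=J/2$.

A general segment is a finite union of such pieces. For consecutive segments $ab$ and $bc$,

$$F_{ac}-F_{ab}F_{bc}=\hat T^{21}_{bc}\,\hat T^{12}_{ab}\to0.$$

By (3.6) and part 1, applied to dilates, the limits $N(+\infty)$ add. Induction completes the case $\alpha>0$. The case $\beta<0$ is the same, with $(p,v,\lambda)$ and $(q,u,\lambda^{-1})$ interchanged.

*Part 4.* Tameness follows from Proposition 2(3), and $|N|\le J/2$ follows from part 3. It remains to exclude the limit zero. The function $H(s)=\int_0^\pi\ell\sin\theta\,d\theta$ satisfies

$$H''-H=2\pi\sum_j\sin\theta_j\,\delta_{s_j}-\ell(s,0)-\ell(s,\pi).$$

By (3.10) and part 3, the right side is a measure of total variation at most $\pi J/2$. By part 3 and the lemma, the means of $|H|$ over unit intervals tend to zero at $\pm\infty$. Hence $H$ is the convolution of that measure with $-\frac12e^{-|s|}$, and $|H|\le\pi J/4$.

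If $F_n\to0$, then Fatou's lemma and the bound $\ell\le\frac J4\tan\frac\theta2$ give $H_n\to-\infty$. This is a contradiction.

None of these estimates depends on the position of $I$, which gives the statement on dilations. ∎

## Appendix D. Proof of formula (3.12)

Let $f$ be a test function on $(-\infty,0)$. Let $\phi(\theta)$ be smooth, equal to $\theta$ near $0$, and equal to $\theta-\pi$ near $\pi$. Green's formula and (3.10) give

$$\int f\,d\Phi_t=\frac2\pi\iint\log|d_t|\,\nabla^2(f\phi)+4\sum_{d_t(z_j)=0}\big(\theta_j-\phi(\theta_j)\big)f(s_j).\tag{D.1}$$

The double integral converges by the lemma in appendix C. The sum involves only zeros with $\theta_j$ bounded below, and by (3.10) their number is bounded. Along a subsequence they converge either to zeros of $d$ or to points $-e^{\varsigma_l}$. At the latter points, $\theta-\phi(\theta)=\pi$.

Now let $z_j$ denote the zeros of $d$. By Fatou's lemma and (3.10),

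$$\nu\ge4\sum_j\theta_j\delta_{s_j}+4\pi\sum_l\delta_{\varsigma_l}.\tag{D.2}$$

The function $\Lambda(\theta)=\int f\log|d|\,ds$ satisfies

$$\Lambda''=2\pi\sum_jf(s_j)\delta_{\theta_j}-\int f''\log|d|\,ds.$$

By (D.2) and the lemma, $\theta(\pi-\theta)\Lambda''$ is a finite measure. Hence $\Lambda$ has limits at both endpoints, and $\phi\Lambda'$ tends to zero there. Integration by parts gives

$$\iint\log|d|\,\nabla^2(f\phi)=\Lambda(\pi-)-\Lambda(0+)+2\pi\sum_j\phi(\theta_j)f(s_j).$$

Inserting this in the limit of (D.1) gives (3.12). Inequality (D.2) shows that $\nu_{\rm rad}\ge0$ and that there are at most $Q_\infty/4\pi$ points $\varsigma_l$. These points do not depend on the subsequence, because the other terms in (3.12) do not. ∎
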